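\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\comp}{\operatorname{comp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\reg}{\mathit{reg}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\eps}{\varepsilon}

\title{The Lin--Kernighan Heuristic Needs Exponential Time\\ under Every Pivot Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
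\maketitle

\begin{abstract}
We prove that the Lin--Kernighan heuristic for the Traveling Salesman Problem, with its original tabu rules, has the all-exp property. There are metric instances with $n$ vertices on which it needs $2^{\Omega(n)}$ iterations from the greedy tour, whatever its search depth, amount of backtracking, and pivot rule. Such a pivot-independent bound was previously known for $k$-opt with constant $k$ and for a variant of Lin--Kernighan studied by Papadimitriou. The same instances force $2^{\Omega(n)}$ iterations of $k$-opt for every $k$ between $2$ and $\eps n$, for a constant $\eps>0$. This range is optimal up to the value of $\eps$. Both results follow from one theorem, which allows each move to exchange $\eps n$ alternating cycles of arbitrary length and also allows the tour to become somewhat longer. We further show that computing the output of the heuristic is PSPACE-hard. In our construction, the two ends of a Hamiltonian path operate a counter that is protected by an error-correcting code.
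\end{abstract}

\tableofcontents

\section{Introduction}

The most successful heuristics for the Traveling Salesman Problem (TSP) are local-search algorithms. They keep one tour and shorten it by exchanging edges until they find no further improvement. When several improvements are available, the choice among them is made by a \emph{pivot rule}. A long run under one pivot rule may only show that the rule is poor. An algorithm has the \emph{all-exp property} if no rule helps: on infinitely many instances there is a start tour from which all its runs are exponentially long.

For the $k$-opt algorithm, which exchanges at most $k$ edges at a time, this property is now understood for constant $k$. Chandra, Karloff, and Tovey~\cite{CKT99} constructed exponentially long runs for every fixed $k$, extending work of Lueker for $k=2$. Krentel~\cite{Kre89} obtained the all-exp property for very large constants $k$. Heimann, Hoang, and Hougardy proved it for $k\ge5$~\cite{HHH24}, then for $k\in\{3,4\}$~\cite{HHH26a}, and recently for $k=2$~\cite{HHH26b}.

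The strongest practical methods do not fix $k$. They descend from the heuristic that Lin and Kernighan~\cite{LK73} published in 1973; see~\cite{JM97,Hel00}. One iteration of this heuristic follows an alternating walk of unbounded length and may replace a large part of the tour. Lower bounds for constant $k$ therefore do not apply to it, since one long exchange could skip most of a long $k$-opt run.

Johnson, Papadimitriou, and Yannakakis~\cite{JPY88} introduced the class PLS to study such heuristics. Papadimitriou~\cite{Pap92} proved PLS-completeness, and with it exponential running time, for a variant of Lin--Kernighan in which the tabu rules of~\cite{LK73} are relaxed; see~\cite{JM97,Yan97} for discussions of the difference. The tabu rules determine which tours are neighbors and which are locally optimal, so a result for one version does not transfer to another. To our knowledge, the all-exp property has remained open for the original heuristic. We prove it, even for the standard greedy start tour.

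\begin{theorem}\label{thm:lk}
There is an $\eps>0$ such that, for infinitely many $n$, there is a metric TSP instance with $n$ vertices on which the Lin--Kernighan heuristic, started from the greedy tour, performs at least $2^{\eps n}$ iterations under every pivot rule.
\end{theorem}

A related question is how large $k$ must be before $k$-opt always has a short run. For $k=n$, one move reaches an optimal tour. Papadimitriou and Steiglitz~\cite{PS78} showed that $k$-opt can stop at a poor tour even when $k$ is linear in $n$. We show that it can also be forced to run for exponentially many iterations.

\begin{theorem}\label{thm:kopt}
There is an $\eps>0$ such that, for infinitely many $n$, there is a metric TSP instance with $n$ vertices on which, for every $2\le k\le\eps n$, every run of $k$-opt from the greedy tour has at least $2^{\eps n}$ iterations.
\end{theorem}

Both theorems are special cases of a statement that does not refer to any particular algorithm. For tours $T$ and $T'$, let $\comp(T,T')$ be the number of connected components formed by the edges of the symmetric difference $T\triangle T'$. This number is at most $k$ for a $k$-opt move, and it is $1$ for a Lin--Kernighan move of any depth. Let $c_{\max}$ be the largest edge weight. We call a tour \emph{stable} if 2-opt with candidate lists of length four cannot improve it; Section~\ref{sec:moves} has the precise definition. In particular, 2-optimal tours are stable.

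\begin{theorem}\label{thm:main}
For every integer $r\ge0$ there is an $\eps>0$ such that, for infinitely many $n$, there is a metric TSP instance with $n$ vertices, integer weights $c$ of $O(n)$ bits, and a unique greedy tour $T_0$ with the following property. If $T_0,T_1,\dots,T_L$ are tours such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\comp(T_{i-1},T_i)\le\eps n$ for $1\le i\le L$,
\item $c(T_i)\le c(T_0)+r\,c_{\max}$ for $1\le i\le L$, and
\item $T_L$ is stable and $c(T_L)\le c(T_0)$,
\end{enumerate}
then $L\ge2^{\eps n}$.
\end{theorem}

Condition (i) admits non-sequential moves such as the double bridge. Condition (ii) admits the longer tours that appear in the middle of a Lin--Kernighan search. For this reason the lower bound survives if the tabu rules are weakened or removed (Corollary~\ref{cor:relaxed}).

The construction can also carry out an arbitrary space-bounded computation.

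\begin{theorem}\label{thm:pspace}
It is PSPACE-hard to compute, for a given metric TSP instance, any tour that the Lin--Kernighan heuristic can return when started from the greedy tour.
\end{theorem}

Our results concern runs from a specified start tour. We make no claim about random start tours, Euclidean instances, or PLS-completeness.

\paragraph{Overview of the construction.}
We first build a counter that cannot be advanced quickly, even by changing a small constant fraction of its bits at once. It has two memory banks. While one is rewritten, a CNF formula forces the other to contain a codeword for the current count. A program of linear size advances the counter by testing and flipping single bits. Each node of this program has a short \emph{guard}, and the program works correctly from every assignment that satisfies the formula and the guard. This is necessary because a large move may land at any node.

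We then translate the program into a TSP instance. Every short tour consists of a Hamiltonian path in a graph of maximum degree four, closed by one longer edge. Each variable is an alternating cycle, and these cycles are disjoint. Hence a move with few components changes few variables. A violated clause creates a subtour. The two ends of the path move by 2-opt moves and take turns: one of them rests at a vertex where a violated guard would create a subtour, while the other travels. The weight of the closing edge determines which end moves and where it goes.

Several ideas come from earlier work. The 2-opt construction of~\cite{HHH26b} excludes shortcuts through the requirement that the edges form a single tour, and we use that requirement for the same purpose. Clause gadgets that close a short cycle are familiar from NP-hardness proofs for Hamiltonicity~\cite{Pap94}. The moves of our path ends are the rotations used in~\cite{LK73,Pos76}. Long paths without shortcuts in the hypercube have been studied in evolutionary computation~\cite{HGD94,Rud96}. Keeping successive configurations in encoded form, so that one is intact while another is rewritten, is a technique from the hardness of approximate reconfiguration~\cite{HO24,GKMRW}. Our guards and potentials are assertions and ranking functions in the sense of Floyd~\cite{Flo67}. The only external theorem in our proofs is Spielman's construction of good codes with linear-size encoders~\cite{Spi96}.

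\paragraph{Outline.}
Section~\ref{sec:prelims} defines the heuristics and our program model. Section~\ref{sec:counter} constructs the counter, and Section~\ref{sec:tsp} translates programs into TSP instances. These two sections are independent, and some letters have different meanings in them. Section~\ref{sec:proofs} combines them to prove the four theorems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Tours and moves}\label{sec:moves}

A TSP instance is a complete graph on $n$ vertices with nonnegative integer edge weights $c$. It is \emph{metric} if $c$ satisfies the triangle inequality. A \emph{tour} is the edge set $T$ of a Hamiltonian cycle, and $c(T)$ is its total weight. A \emph{greedy tour} is built from the empty set by repeatedly adding a cheapest edge that creates neither a vertex of degree three nor a cycle on fewer than $n$ vertices.

A \emph{$k$-move} turns a tour into another tour by replacing at most $k$ edges. It is \emph{improving} if the weight decreases. The $k$-opt algorithm applies improving $k$-moves as long as one exists.

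Consider a 2-move that replaces $t_1t_2$ and $t_3t_4$ by $t_2t_3$ and $t_4t_1$. We call it a \emph{near move} if $c(t_2t_3)<c(t_1t_2)$ and at most four edges at $t_2$ have weight at most $c(t_2t_3)$. A tour is \emph{stable} if it admits no improving near move.

\subsection{The Lin--Kernighan heuristic}\label{sec:lk}

Given a tour $T$, the heuristic of~\cite{LK73} grows a \emph{chain} $t_1,t_2,t_3,\dots$ of vertices. In step $i$ it removes the edge $x_i=t_{2i-1}t_{2i}$ and adds the edge $y_i=t_{2i}t_{2i+1}$. The \emph{gain criterion} requires all partial sums $\sum_{l\le i}(c(x_l)-c(y_l))$ to be positive. The two \emph{tabu rules} say that an added edge is not removed and a removed edge is not added within the same chain. The chain is \emph{closed up} at step $i$ by adding $t_{2i}t_1$ in place of $y_i$. If this yields a shorter tour for some $i$, then the best tour found replaces $T$, which completes an \emph{iteration}.

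Before it stops, the heuristic tries every $t_1$, both tour edges $x_1$ at $t_1$, and the five shortest non-tour edges $y_1$ at $t_2$, as far as they meet the gain criterion. For each of these choices it checks the 2-move obtained by closing up at step~2. We use only the following two consequences.
\begin{enumerate}[label=(LK\arabic*),leftmargin=*]
\item An iteration replaces $T$ by a shorter tour $T'$ with $\comp(T,T')=1$. Indeed, by the tabu rules, $T\triangle T'$ is the edge set of a closed walk.
\item The heuristic stops only at a stable tour.
\end{enumerate}
All other details, including the order of the search, look-ahead, and further backtracking, are part of the pivot rule.

A \emph{relaxed Lin--Kernighan heuristic} need not obey any tabu rule. We require that it satisfies (LK2) and that each iteration produces a shorter tour by closing up a chain. The chain must meet the gain criterion and have length polynomial in $n$. Moreover, closing up must give a tour at least once in any $k_0$ consecutive steps, for a constant $k_0$. This includes chains of 2-moves~\cite{JM97} and chains of 5-moves~\cite{Hel00}.

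\subsection{Guarded programs}

\begin{definition}\label{def:program}
A \emph{guarded program} consists of
\begin{itemize}[nosep]
\item Boolean variables $x$ with integer weights $\lambda_x$;
\item a CNF formula $\Psi$ in which every clause has at least two literals, all on distinct variables; and
\item a finite set of \emph{nodes}. Each node $q$ has a set of literals $\gamma_q$ (its \emph{guard}), a literal $a_q$ (its \emph{anchor}), and an integer \emph{potential} $\varphi(q)$.
\end{itemize}
Every literal must occur in some guard, and every node $q$ has one of three types.
\begin{itemize}[nosep]
\item A \emph{halting node} has $a_q\in\gamma_q$ and no successor.
\item A \emph{test node} has $a_q\in\gamma_q$ and one or two successors. Their anchors are distinct literals of one variable, the \emph{tested} variable, which is not the variable of $a_q$.
\item A \emph{flip node} has a guard that does not involve the variable of $a_q$. It has one successor $q'$, with $a_{q'}=\neg a_q$ and $\gamma_{q'}\subseteq\gamma_q\cup\{\neg a_q\}$.
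\end{itemize}
The \emph{size} of the program is the total number of variables, nodes, and occurrences of literals in $\Psi$ and in the guards.
\end{definition}

For an assignment $\sigma$, put $\lambda(\sigma)=\sum_x\lambda_x\sigma(x)$. A \emph{configuration} is a pair $(q,\sigma)$ such that $\sigma$ satisfies $\Psi$, $a_q$, and all literals of $\gamma_q$. Its \emph{value} is $\varphi(q)+\lambda(\sigma)$. It is \emph{halting} if $q$ is.

\begin{definition}
A guarded program is \emph{sound} if the following holds for every configuration $(q,\sigma)$.
\begin{itemize}[nosep]
\item If $q$ is a test node, then for some successor $q'$ the pair $(q',\sigma)$ is a configuration of smaller value.
\item If $q$ is a flip node with successor $q'$, and $\sigma'$ arises from $\sigma$ by flipping the variable of $a_q$, then $(q',\sigma')$ is a configuration of smaller value.
\end{itemize}
\end{definition}

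\section{A guarded program can count without shortcuts}\label{sec:counter}

All circuits below have gates of fan-in at most two. We use the following theorem; arbitrary message lengths are obtained by padding with zeros.

\begin{theorem}[Spielman~\cite{Spi96}]\label{thm:code}
There is a constant $\delta\in(0,1]$ such that, for every $k$, one can construct in time polynomial in $k$ a circuit with $k$ inputs and $O(k)$ gates whose outputs on any two distinct inputs differ in at least $\delta k$ bits.
\end{theorem}

Fix integers $m\ge2$ and $b\ge0$, a circuit $f\colon\{0,1\}^b\to\{0,1\}^b$ with $|f|$ gates, and $w_0\in\{0,1\}^b$. The case $b=0$ suffices for everything except Theorem~\ref{thm:pspace}.

A \emph{record} is a pair $(t,w)$ with $0\le t<2^m$ and $w\in\{0,1\}^b$. It is \emph{final} if $t=2^m-1$. Let $\nxt(t,w)=(t,w)$ for a final record and $\nxt(t,w)=(t+1,f(w))$ otherwise. Two records are \emph{close} if they are equal or $\nxt$ maps one to the other. Between close records, $t$ changes by at most one and $f^{2^m-1-t}(w)$ does not change. This gives the following.

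\begin{observation}\label{obs:records}
Suppose that a sequence of records leads from $(0,w_0)$ to a final record and that consecutive records are close. Then it has at least $2^m-1$ steps and ends in $(2^m-1,f^{2^m-1}(w_0))$.
\end{observation}

\subsection{The construction}

Let $C$ be a circuit whose inputs $\inp_0,\dots,\inp_{m+b-1}$ describe a record $(t,w)$, with $t=\sum_{l<m}2^l\inp_l$, and whose gates include
\begin{itemize}[nosep]
\item the bits $\out_0,\dots,\out_{m+b-1}$ of $\nxt(t,w)$;
\item the carries $\kappa_0=1$ and $\kappa_l=\kappa_{l-1}\wedge\inp_{l-1}$ for $0<l<m$;
\item a gate $\fin$ that is $1$ exactly if the record is final; and
\item the bits of the encoding of the record by Theorem~\ref{thm:code}.
\end{itemize}
We can choose $C$ of size $O(m+b+|f|)$.

\paragraph{Cells.}
There are two \emph{banks}, numbered $0$ and $1$. Each has one Boolean cell for every input and every gate of $C$. A bank is \emph{consistent} if every gate cell has the value that the gate computes from the cells of its arguments. Two consistent contents of a bank with different inputs differ in at least $\delta m$ cells. There are also $m$ cells $\reg_0,\dots,\reg_{m-1}$.

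\paragraph{Instructions.}
In \emph{phase} $p\in\{0,1\}$, we write $X$ for bank $p$ and $Y$ for bank $1-p$. The phase consists of the following instructions, in this order:
\begin{enumerate}[nosep]
\item $\reg_l:=X.\out_l$ for $l=0,\dots,m-1$;
\item $Y.\inp_l:=X.\out_l$ for $l=0,\dots,m+b-1$;
\item the evaluation of each gate of $Y$, in topological order.
\end{enumerate}
Number them $0,\dots,P-1$, so that $m<P=O(m+b+|f|)$. Every instruction has one \emph{target} cell and at most two \emph{arguments}. The targets within a phase are distinct, and each argument is a gate cell of $X$ or an earlier target. An instruction \emph{holds} if it is true when read as an equation.

\paragraph{The clock.}
There are $P$ clock bits $d_0,\dots,d_{P-1}$. They show the \emph{time} $(p,j)$, where $0\le j<P$, if $d_l=1-p$ for $l<j$ and $d_l=p$ for $l\ge j$. Flipping $d_j$ gives the next time, which is $(p,j+1)$ if $j<P-1$ and $(1-p,0)$ otherwise. We refer to cells and clock bits together as \emph{bits}.

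\begin{definition}
An assignment of the bits is \emph{proper} if the clock shows a time $(p,j)$ and
\begin{enumerate}[label=(I\arabic*),nosep,leftmargin=*]
\item $X$ is consistent;
\item instructions $0,\dots,j-1$ of phase $p$ hold; and
\item if $j<m$, then $Y$ is consistent, $X.\inp=Y.\out$, and $\reg_l=X.\inp_l$ for $j<l<m$.
\end{enumerate}
The \emph{record} of a proper assignment is the one stored in $X.\inp$.
\end{definition}

\subsection{Proper assignments}

The first lemma rules out shortcuts.

\begin{lemma}\label{lem:close}
If two proper assignments differ in fewer than $\delta m$ bits, then their records are close.
\end{lemma}
\begin{proof}
A bank that is consistent in both assignments has the same input in both. This proves the claim if the phases agree.

Otherwise let the times be $(p,j)$ and $(1-p,j')$. The clocks differ in exactly $P-|j-j'|$ bits, which is more than $m$ if $j,j'\ge m$. So we may assume $j<m$. By (I3), bank $1-p$ is consistent in the first assignment, and by (I1) it is consistent in the second. Its common input is the record of the second assignment. By (I3) again, the record of the first assignment is the image of that record under $\nxt$.
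\end{proof}

\begin{lemma}\label{lem:proper}
Consider a proper assignment with time $(p,j)$ and record $(t,w)$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Flipping the target of instruction $j$ gives a proper assignment with the same record.
\item If instruction $j$ holds, then flipping $d_j$ gives a proper assignment. Its record is $(t,w)$ if $j<P-1$, and $\nxt(t,w)$ if $j=P-1$.
\item If $(t,w)$ is not final, then $\sum_{l<m}2^l\reg_l=t+D$, where
\[
D=\begin{cases}1+2^j(\reg_j-X.\inp_j-X.\kappa_j)&\text{if }j<m,\\ 1&\text{if }j\ge m.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The target is not in $X$ and occurs in none of the conditions imposed at time $(p,j)$.

(b) For $j<P-1$, the only new condition is instruction $j$. For $j=P-1$, all instructions of the phase hold. So both banks are consistent, $Y.\inp=X.\out$, and $\reg_l=Y.\inp_l$ for all $l<m$. These imply the conditions at time $(1-p,0)$, where $X$ and $Y$ exchange their roles.

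(c) For $j\ge m$, the cells $\reg_l$ contain $t+1$ by (I1) and (I2). For $j<m$, we have $\reg_l=X.\out_l$ for $l<j$ and $\reg_l=X.\inp_l$ for $l>j$. Binary addition gives $\out_l-\inp_l=\kappa_l-2\kappa_{l+1}$ in $X$ for $l<j$. Hence $\sum_{l<j}2^l(\out_l-\inp_l)=1-2^j\kappa_j$, and the formula follows.
\end{proof}

Properness is a conjunction of $O(P)$ conditions on at most five bits each. Indeed, the clock shows a time exactly if $d_l=d_{P-1}$ implies $d_{l+1}=d_{P-1}$ for all $l<P-1$. In that case $p=d_{P-1}$, and $j>l$ is equivalent to $d_l\ne d_{P-1}$. Each equation in (I1)--(I3) involves at most three cells, and whether it is imposed depends on $d_{P-1}$ and at most one other clock bit. For each condition, we write one clause for every violating assignment of its bits. The resulting formula $\Psi_0$ expresses properness and has $O(P)$ clauses, each on two to five distinct bits.

\subsection{The program}

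A tour that is longer than the start tour may leave a few variables undefined. To tolerate this, we fix a constant $s\ge1$ and give every bit $y$ the \emph{copies} $y^1,\dots,y^s$. The copies are the variables of our program. The formula $\Psi$ contains, for every clause of $\Psi_0$, all clauses obtained by replacing each bit by one of its copies.

A \emph{selection} chooses one copy of every bit, and so turns an assignment $\sigma$ of the variables into an assignment of the bits. Thus $\sigma$ satisfies $\Psi$ if and only if all its selections are proper. The \emph{main selection} chooses the copies $y^s$.

\begin{proposition}\label{prop:counter}
For fixed $s$, one can construct in time polynomial in $m+b+|f|$ a sound guarded program with formula $\Psi$, and a configuration $(q_0,\sigma_0)$, such that
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the size is $O(P)$, and all weights and potentials have $O(m+\log P)$ bits;
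\item every selection of $\sigma_0$ has record $(0,w_0)$; and
\item in a halting configuration, every selection has a final record.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Nodes.}
The \emph{window} of time $(p,j)$ consists of all copies of the following bits:
\begin{itemize}[nosep]
\item $d_{j-1}$, $d_j$, and $d_{P-1}$, where $d_{-1}$ means $d_{P-1}$;
\item $X.\fin$, and the target and arguments of instruction $j$;
\item if $j<m$, also $X.\inp_j$ and $X.\kappa_j$.
\end{itemize}
A proper assignment has time $(p,j)$ as soon as the listed clock bits have their values for that time.

We create an \emph{entry node} for every time $(p,j)$ and every assignment $\eta$ of its window that gives all copies of these clock bits their values for time $(p,j)$. Its guard is $\eta$, viewed as a set of literals, and its anchor is the literal of $\eta$ on $d_{j-1}^s$. If $\eta(X.\fin^s)=1$, the node is halting. Otherwise it is the root of a tree of nodes that performs three stages.
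\begin{enumerate}[nosep]
\item Test, one by one, the variables in the window of the next time that are not in the current window. For a copy of a clock bit, only its value at time $(p,j)$ gets a successor. For any other variable, both values do.
\item Evaluate instruction $j$ on the main copies of its arguments. For each copy of the target that differs from the result, test it and then flip it.
\item For $i=1,\dots,s$, test $d_j^i$ and then flip it.
\end{enumerate}
The path from the root to a node determines the current values of all variables that are in the window or have been tested. We call the corresponding literals \emph{known}. The tests in stages 2 and 3 have a known outcome and get a single successor; they only serve to move the anchor.

Below the root, the anchor of a node is the known literal of the variable most recently tested or flipped. The guard consists of all known literals, except that a flip node omits its anchor. The successor of the last flip is the entry node given by the next time and the resulting values in its window.

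Each test concerns a variable other than that of the current anchor. Every cell is a target in some phase, and $d_j=p$ at time $(p,j)$, so every literal occurs in the guard of an entry node. Thus Definition~\ref{def:program} is satisfied. Windows have constant size, so the program has size $O(P)$.

\smallskip
\emph{Successors of configurations.}
Let $(q,\sigma)$ be a configuration with $q$ in a tree for time $(p,j)$. In stages 1 and 2, all selections of $\sigma$ have time $(p,j)$. So the outcomes omitted in stage 1 cannot occur, and every test leads to a configuration. The flips of stage 2 preserve $\Psi$ by Lemma~\ref{lem:proper}(a).

Now let $q$ flip $d_j^i$. Only the selections that use $d_j^i$ change, and before the flip they all have time $(p,j)$. Each argument $y$ of instruction $j$ is determined by other cells through an equation in (I1) or (I2). By varying only the chosen copy of $y$, we see that all copies of $y$ agree. The guard of $q$ says that all copies of the target equal the result of the instruction on the main copies. Hence instruction $j$ holds in all these selections, and the flip preserves $\Psi$ by Lemma~\ref{lem:proper}(b).

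\smallskip
\emph{Values.}
Let $\Theta$ be a constant larger than the depth of every tree. Give $\reg_l^s$ the weight $-\Theta P2^l$, and all other variables weight $0$. For a node $q$ at depth $k$ in a tree for time $(p,j)$, put
\[
\varphi(q)=\Theta PD-\Theta j-k,
\]
where $D$ is computed as in Lemma~\ref{lem:proper}(c) from the known values of the main copies. Halting nodes get potential $-\Theta P2^m$.

Since $d_j^s$ is flipped last, the main selection has time $(p,j)$ in every configuration whose node is in this tree. Its record $(t,w)$ is not final, because $X.\fin^s=0$. By Lemma~\ref{lem:proper}(c), the configuration has value
\[
-\Theta(Pt+j)-k\;>\;-\Theta P2^m.
\]
A step within the tree increases $k$ and keeps $Pt+j$. A step to a non-halting entry node increases $Pt+j$ by one and resets $k<\Theta$ to zero. A halting configuration has value at most $-\Theta P2^m$. So the value always decreases, and the program is sound. This also proves (a).

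\smallskip
\emph{Start and end.}
Set the clock to $(0,m)$, make bank $0$ consistent with input $(0,w_0)$, copy its bits $\out_l$ to $\reg_l$ for $l<m$, and fill bank $1$ with zeros. This assignment is proper. Let $\sigma_0$ give every copy the value of its bit, and let $q_0$ be the matching entry node. This proves (b).

In a halting configuration, all selections have the same time. All copies of the gate cell $X.\fin$ agree by (I1), as above, and $X.\fin^s=1$. This proves (c).
\end{proof}

\section{Tours can simulate guarded programs}\label{sec:tsp}

This section proves the following translation.

\begin{proposition}\label{prop:tsp}
Let a sound guarded program of size $N$ with numbers of at most $\ell$ bits and a configuration $(q_0,\sigma_0)$ be given. One can construct in polynomial time a metric TSP instance with $n=O(N)$ vertices, weights of $O(\ell+\log n)$ bits, and a unique greedy tour $T_0$. The number $n$ is at least the number of variables. Every tour $T$ determines, in polynomial time, a partial assignment $\sigma_T$ such that the following hold.
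\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $c(T)\le c(T_0)+r\,c_{\max}$ for an integer $r\ge0$, then $\sigma_T$ is undefined on at most $20r+2$ variables.
\item $\sigma_T$ satisfies every clause of $\Psi$ on whose variables it is defined.
\item For any tours $T$ and $T'$, at most $\comp(T,T')$ variables have defined and different values under $\sigma_T$ and $\sigma_{T'}$.
\item $\sigma_{T_0}$ is a restriction of $\sigma_0$. If $T$ is stable and $c(T)\le c(T_0)$, then $\sigma_T$ is a restriction of the assignment of a halting configuration.
\end{enumerate}
\end{proposition}

\subsection{The construction}

We define a perfect matching $F$ and a graph $G$ of maximum degree three on the same vertices. The edges of $F$ are called \emph{bars}. A bar $E$ has the ends $E^-$ and $E^+$. We describe paths by words of bars, in which $E$ is traversed from $E^-$ to $E^+$ and consecutive bars are joined by an edge. For a word $U$, we write $\overline U$ for the same path traversed backwards.

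\paragraph{Cars and trains.}
There is a \emph{train} for every literal, and there are two trains $A_q$ and $B_q$ for every node $q$. A train is a list of \emph{cars}, in an arbitrary order. The cars are created in \emph{groups}.
\begin{itemize}[nosep]
\item Every clause of $\Psi$ gives a group with one car in the train of each of its literals.
\item Every node $q$ and literal $a\in\gamma_q$ give two groups of two cars. One has a car in $A_q$ and a car in the train of $a$. The other has a car in $B_q$ and a car in the train of $a$.
\end{itemize}
The cars of a group lie in distinct trains, and the train of a literal is never empty. Order each group cyclically, and let $z'\ne z$ denote the car that follows $z$ in its group. Each car $z$ has two bars $L_z$ and $R_z$, which act as a left and a right bracket.

\paragraph{Stations.}
Every variable has a \emph{station} that owns the trains of its two literals. Each train $A_q$ and $B_q$ has a station of its own. We also use \emph{junctions}, which are stations that own one empty train. Number all stations $1,\dots,K$, and create the bars $S_0,\dots,S_K$.

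Each station has a private word $h$, its \emph{handle}. It consists of three bars $h_0h_1h_2$ for a variable station, and of one bar otherwise. Its first and last vertices are $h^-$ and $h^+$. This completes the list of bars, and thus of vertices.

\paragraph{The graph $G$.}
Each station is a \emph{left} or a \emph{right} station and is attached to a vertex called its \emph{port}. A right station $g$ with port $p$ contributes the following paths to $G$.
\begin{itemize}
\item The \emph{stem} $(p,h^+,S_g^-,S_{g-1}^+)$. Its last vertex is the \emph{gate} of the station.
\item A \emph{track} for each of its trains $(z_1,\dots,z_k)$. The track starts at the gate, visits
\[
L_z^-,\quad L_{z'}^+,\quad R_{z'}^-,\quad R_z^+
\]
for $z=z_1,\dots,z_k$ in turn, and ends at $h^-$, the \emph{tip} of the station. It has $4k+1$ edges.
\item For the station of a variable $x$ and each $i\in\{0,1\}$, the \emph{spur} $(e_i,h_{i+1}^-,h_i^+)$ of the literal ``$x=i$''. Here $e_i$ is the vertex after the gate on the track of that literal.
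\end{itemize}
A left station is the mirror image. Its stem is $(p,h^-,S_{g-1}^+,S_g^-)$. Its track starts at the gate $S_g^-$, visits $R_z^+,R_{z'}^-,L_{z'}^+,L_z^-$ for each of its cars $z$, and ends at the tip $h^+$.

The stations of the trains $A_q$ are left stations, attached to the \emph{left root} $S_0^-$. The variable stations are right stations, attached to the \emph{right root} $S_K^+$. The station of $B_q$ is a right station, attached to the last vertex of the spur of $a_q$. Whenever more than two stations would share a port, we keep one of them there, attach a new junction of the same side, and move the others to the tip of that junction. We write $\alpha_q$ and $\beta_q$ for the tips of the stations of $A_q$ and $B_q$.

The graph $G$ has $n=O(N)$ vertices, has maximum degree three, and contains no bar. It has a left and a right component, each containing one root. The vertices $\alpha_q$ and $\beta_q$ have degree one. The two tracks of a variable station form an even cycle, the \emph{ring} of the variable. The rings are vertex-disjoint, and they are the only cycles of $G$. In particular, $G$ is bipartite. A \emph{position} is a vertex at even distance from the root of its component.

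\subsection{States}

Let $\sigma$ be an assignment. The trains and tracks of false literals are \emph{inactive}, and all other trains and tracks are \emph{active}. Let $M_\sigma$ consist of
\begin{itemize}[nosep]
\item the second edge of every stem and of every spur,
\item the odd-numbered edges of every active track, and
\item the even-numbered edges of every inactive track.
\end{itemize}
This is a matching that covers all vertices except the two roots.

Delete from $G$ the inner vertices of the inactive tracks, and let $G_\sigma$ consist of the two remaining components that contain the roots. These are rooted trees. In them, every vertex that is not a position has exactly one child and is matched to it by $M_\sigma$. Every vertex of $G$ lies in $G_\sigma$ for some $\sigma$.

A \emph{state} is a triple $(\sigma,u,v)$, where $u$ is a left position and $v$ is a right position in $G_\sigma$. Its \emph{root paths} are the paths in $G_\sigma$ from the roots to $u$ and to $v$. They are $M_\sigma$-alternating. Let $M(\sigma,u,v)$ be the symmetric difference of $M_\sigma$ with the two root paths. This matching covers all vertices except $u$ and $v$.

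\begin{lemma}\label{lem:matchings}
Every matching $M$ of $G$ that misses exactly one vertex in each component is the matching of a state.
\end{lemma}
\begin{proof}
Any $M_\sigma$ shows that, in each component, the positions outnumber the other vertices by one. So the missed vertices $u$ and $v$ are positions. Choose $\sigma$ with $v\in G_\sigma$. Then $M\triangle M(\sigma,u,v)$ is a union of alternating cycles, which must be rings. A ring that meets the root path of $v$ is not alternating, since $M(\sigma,u,v)$ matches its gate along the stem. Flipping in $\sigma$ the variables of the rings in the symmetric difference therefore keeps the root paths and gives a state with matching $M$.
\end{proof}

A \emph{step} changes a state by moving $u$ or $v$ to a position at distance two in $G_\sigma$. It leads either towards the root or away from it. A step along the path $(v,y,v')$ changes the matching by adding $vy$ and removing $yv'$, and likewise for $u$.

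A car $z$ is \emph{dropped} in a state if the edge $L_{z'}^+R_{z'}^-$ is not in the matching. Equivalently, its train is inactive or a root path contains that edge. In particular, a step towards a root drops no new car.

Table~\ref{tab:steps} shows the intended effect on the path $F\cup M(\sigma,u,v)$. When $v$ enters a station, the end of the path picks up the active train. As $v$ follows the track, each car $z$ is left between the brackets of $z'$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
$v$ & the path $F\cup M(\sigma,u,v)$\\\hline
$S_K^+$ & $\cdots L_{z'}\,R_{z'}\cdots S_{g-1}\,W\,h\,S_g\cdots S_K$\\
$S_g^-$ & $\cdots L_{z'}\,R_{z'}\cdots S_{g-1}\,W\,h\,\overline{S_g\cdots S_K}$\\
$L_z^-$ & $\cdots L_{z'}\,R_{z'}\cdots S_{g-1}\,S_g\cdots S_K\,\overline{W\,h}$\\
$R_{z'}^-$ & $\cdots L_{z'}\,W\,h\,\overline{R_{z'}\cdots S_{g-1}\,S_g\cdots S_K}$\\
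$h^-$ & $\cdots L_{z'}\,W\,R_{z'}\cdots S_{g-1}\,S_g\cdots S_K\,\overline h$
\end{tabular}
\caption{Four steps from the right root to the tip of a station $g$ with a single car $z$. The word $W$ runs from $L_z$ to $R_z$. Each step reverses a suffix.}
\label{tab:steps}
\end{table}

\subsection{Tour characterization}

A state is \emph{feasible} if every group has a car that is not dropped.

\begin{lemma}\label{lem:path}
Let $(\sigma,u,v)$ be a state with $u=\alpha_q$ or $v=\beta_q$ for some node $q$. Then $F\cup M(\sigma,u,v)$ is a Hamiltonian path from $u$ to $v$ if and only if the state is feasible.
\end{lemma}
\begin{proof}
Write $M=M(\sigma,u,v)$. Call a position \emph{halfway} if it is the third vertex of a stem, a vertex $R_{z'}^-$ on a right track, or a vertex $L_{z'}^+$ on a left track. At most one of $u$ and $v$ is halfway.

$(\Rightarrow)$ For a dropped car $z$, the matching $M$ contains $L_z^-L_{z'}^+$ unless $u=L_{z'}^+$, and it contains $R_{z'}^-R_z^+$ unless $v=R_{z'}^-$. Suppose that all cars of a group are dropped. If $u$ is not halfway, the bars $L_z$ of the group lie on a cycle of $F\cup M$. If $v$ is not halfway, the bars $R_z$ do. Hence $F\cup M$ is not a path.

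$(\Leftarrow)$ Assume first that neither $u$ nor $v$ is halfway. For a car $z$, let $y$ be the car with $y'=z$, and define
\[
W(z)=\begin{cases}L_z\,W(y)\,R_z&\text{if $y$ is dropped},\\ L_z\,R_z&\text{otherwise}.\end{cases}
\]
By feasibility this recursion terminates. The words $W(z)$ of the cars that are not dropped together contain every bar of every car exactly once. Consecutive bars in these words are joined by edges of $M$.

Start with the word $S_0S_1\cdots S_K$. Let $g$ be a right station with active train $(z_1,\dots,z_k)$. If its gate is not on the root path of $v$, insert
\[
W(z_1)\cdots W(z_k)\,h
\]
between $S_{g-1}$ and $S_g$. Otherwise $S_{g-1}^+S_g^-\in M$, we insert nothing, and we define the \emph{load} of $g$ as follows.
\begin{itemize}
\item If the root path uses no spur of $g$, then it drops $z_1,\dots,z_i$ for some $0\le i\le k$, and the load is $\overline{W(z_{i+1})\cdots W(z_k)\,h}$.
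\item If it uses the spur $(e_i,h_{i+1}^-,h_i^+)$, then it drops no car of this train, and the load is $\overline{h_{i+1}\cdots h_2}\;W(z_1)\cdots W(z_k)\;h_0\cdots h_i$.
\end{itemize}
Consecutive bars in a load are joined by edges of $M$; in the second case we use $e_i=L_{z_1}^-$. A load starts at $h^+$, which $M$ matches to the port of $g$. It ends at the port of the next station on the root path, or at $v$ if there is none. Append the loads after $S_K$ in the order of the root path.

Treat the left stations in the mirrored way. The inserted words are $h\,W(z_k)\cdots W(z_1)$, and the loads $\overline{h\,W(z_k)\cdots W(z_{i+1})}$ are successively prepended before $S_0$. The final word contains every bar once, runs from $u$ to $v$, and joins consecutive bars by edges of $M$. Since $|M|=|F|-1$, it describes all of $F\cup M$.

Now let $v$ be halfway, so that $u=\alpha_q$. If $v=S_g^-$, take the word for the state in which $v$ is replaced by the port $p$ of $g$. That state has the same dropped cars, and its word contains $h\,S_g$ and ends at $p$. Reversing the suffix that starts with $S_g$ replaces $h^+S_g^-$ by $h^+p$. The result is $F\cup M$.

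If $v=R_{z'}^-$, take the word for the state in which $v$ is replaced by the next position $v'$ on the track. Again the same cars are dropped. The bar $R_{z'}$ lies in $W(y)$, where $y$ is the first car after $z$ in its group that is not dropped. We claim that $W(y)$ is not reversed in this word.

Every station on a root path, except the last, is a junction or is left through a spur. So $W(y)$ can be reversed only if $y$ belongs to $A_q$ or to the train of $z$. The first is impossible since all cars of $A_q$ are dropped. The second is impossible since $y$ and $z$ are distinct cars of one group. This proves the claim.

The word therefore contains $W(z)R_{z'}$ in forward direction. Reversing the suffix that starts with $R_{z'}$ replaces $R_z^+R_{z'}^-$ by $R_z^+v'$ and gives $F\cup M$.

The case that $u$ is halfway is the mirror image. There $v=\beta_q$, all cars of $B_q$ are dropped, and the variable station on the root path of $v$ is left through a spur. So again no car outside the train of $z$ is reversed at the top level of the word.
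\end{proof}

The definition of the groups relates feasibility to the program as follows.

\begin{observation}\label{obs:feasible}
Let $(\sigma,u,v)$ be a state.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If it is feasible, then $\sigma$ satisfies $\Psi$. If in addition $u=\alpha_q$ or $v=\beta_q$, then $\sigma$ satisfies $\gamma_q$.
\item Suppose that $\sigma$ satisfies $\Psi$, that no car in the train of a true literal is dropped, and that $\sigma$ satisfies $\gamma_q$ for every $q$ such that $A_q$ or $B_q$ has a dropped car. Then the state is feasible.
\end{enumerate}
\end{observation}

\subsection{Weights and the initial tour}

\paragraph{Routes.}
For each node $q$ and successor $q'$, we fix a path in $G$ from $\beta_q$ to $\beta_{q'}$, called a \emph{route} of $q$.

If $q$ is a test node, the route is the unique such path that uses no ring edges other than first edges of tracks. It lies in $G_\sigma$ whenever $\sigma$ satisfies $a_q$ and $a_{q'}$. If $q$ has two routes, they coincide up to the gate of the tested variable and are disjoint afterwards.

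If $q$ is a flip node, the route is the unique such path that avoids the gate of the variable of $a_q$. It climbs from $\beta_q$ through the spur of $a_q$ and follows the track of $a_q$ to the tip. It then returns along the track of $\neg a_q$ and descends through the other spur to $\beta_{q'}$. The positions after the tip are \emph{late}. The tip itself is late if $a_q$ is a positive literal.

Let $V_q$ consist of $\beta_q$ and the positions in the interior of the routes of $q$. For $v\in V_q$, let $d_q(v)$ be the distance from $\beta_q$ to $v$ along the route.

\paragraph{Links.}
We now choose certain edges between the two components of $G$, the \emph{links}, and give them auxiliary weights $\omega$. Each node $q$ has
\begin{itemize}
\item a \emph{left link} $u\beta_q$ for every left position $u\ne\alpha_q$, with
\[
\omega(u\beta_q)=3n\varphi(q)+n+\operatorname{dist}_G(u,\alpha_q);
\]
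\item a \emph{right link} $\alpha_qv$ for every $v\in V_q$, with
\[
\omega(\alpha_qv)=\begin{cases}3n\varphi(q')+3n-d_q(v)&\text{if $q$ is a flip node with successor $q'$ and $v$ is late},\\ 3n\varphi(q)+n-d_q(v)&\text{otherwise}.\end{cases}
\]
\end{itemize}
The name indicates which end will move. No edge is listed twice, because $\beta_q$ is the only vertex of degree one in $V_q$. No link is a bar, because both ends of the bar at $\alpha_q$ or $\beta_q$ lie in one component.

For each variable $x$, the last edge on the track of the positive literal gets $\omega=3n\lambda_x$. All remaining edges get $\omega=0$. Thus
\begin{equation}\label{eq:omega}
\omega(M(\sigma,u,v))=3n\lambda(\sigma),
\end{equation}
with one proviso. If $v$ is the tip of the station of a variable $x$, then the matching contains the even-numbered edges of both its tracks. In that case the matching and the dropped cars do not depend on $\sigma(x)$, and \eqref{eq:omega} holds for the choice $\sigma(x)=0$.

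A \emph{standard tour} is a set $F\cup M(\sigma,u,v)\cup\{uv\}$, where $(\sigma,u,v)$ is a feasible state and $uv$ is a link. It is a tour by Lemma~\ref{lem:path}.

\paragraph{Initial tour.}
The state $(\sigma_0,\alpha_{q_0},\beta_{q_0})$ is feasible by Observation~\ref{obs:feasible}(b). Let $T_0$ be its standard tour, and let $v_1,\dots,v_n$ be the vertices along its Hamiltonian path. Put $\Lambda=1+2\max_e|\omega(e)|$, and define $\pi(v_i)=i\Lambda$ for $i\ge2$ and $\pi(v_1)=(n+1)\Lambda$.

\paragraph{Edge weights.}
The \emph{class} $\cl(e)$ is $0$ for bars, $2$ for edges of $G$, $3$ for links, and $4$ for all other edges. For an edge $e=yy'$, put $\omega'(e)=\omega(e)+\pi(y)+\pi(y')$. With $Z=4n\max_e|\omega'(e)|>0$, define
\[
c(e)=(5+\cl(e))\,Z+\omega'(e).
\]
All weights lie between $4.75Z$ and $9.25Z$, so the instance is metric. An edge of smaller class is always cheaper. Writing $\cl(T)$ for the sum of the classes in a tour $T$, we have
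\begin{equation}\label{eq:class}
|c(T)-(5n+\cl(T))Z|\le Z/4 .
\end{equation}
Every standard tour has $\cl(T)=n+1$, and $\pi$ contributes the same amount to all tours. Hence standard tours are ordered by $c$ exactly as they are ordered by $\omega$.

\begin{lemma}\label{lem:greedy}
$T_0$ is the unique greedy tour.
\end{lemma}
\begin{proof}
The greedy algorithm first takes all bars $v_1v_2,v_3v_4,\dots$. Suppose that it has then taken $v_2v_3,\dots,v_{2i-2}v_{2i-1}$, where $2\le2i<n$. The vertices of degree one are $v_{2i},\dots,v_n,v_1$. Among their pairs, $v_{2i}v_{2i+1}$ has the smallest sum of $\pi$-values, by a margin of at least $\Lambda$. This edge has class~$2$ and closes no cycle, so it is taken next. In the end only $v_nv_1$ can be added.
\end{proof}

\begin{lemma}\label{lem:standard}
Every tour $T$ with $c(T)\le c(T_0)$ is standard.
\end{lemma}
\begin{proof}
By \eqref{eq:class}, $\cl(T)\le n+1$. If $T$ missed a bar, it would have at least $n/2+1$ edges of class at least $2$, which is impossible. So $T\setminus F$ is a perfect matching.

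Both components of $G$ have an odd number of vertices, so this matching has an edge between them. That edge has class at least $3$. The bound on $\cl(T)$ forces it to be a link and all other edges of the matching to lie in $G$. Lemmas~\ref{lem:matchings} and~\ref{lem:path} complete the proof.
\end{proof}

\subsection{Correctness}

The next lemma applies to all standard tours, however they were reached.

\begin{lemma}\label{lem:progress}
Let $T$ be a standard tour with state $(\sigma,u,v)$. If $T$ is stable, then $(q,\sigma)$ is a halting configuration for some node $q$.
\end{lemma}
\begin{proof}
Let $q$ be the node to which the link $uv$ belongs. If $q$ is halting and $uv=\alpha_q\beta_q$, then $(q,\sigma)$ is a configuration by Observation~\ref{obs:feasible}(a). In every other case, we find a step to a standard tour with smaller $\omega$.

Such a step is an improving near move. For instance, a step along $(v,y,v')$ replaces $uv$ and $yv'$ by $vy$ and $v'u$. The edge $vy$ has class~$2$, the edge $uv$ has class~$3$, and at most four edges at $v$ have class at most~$2$. So $T$ is not stable.

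By \eqref{eq:omega}, every standard tour satisfies $\omega(T)=3nJ+o$, where the \emph{level} $J$ and the \emph{offset} $o$ are as follows.
\[
\begin{array}{l|l|l}
\text{link of }q&\text{level}&\text{offset}\\\hline
\text{left}&\varphi(q)+\lambda(\sigma)&n+\operatorname{dist}_G(u,\alpha_q)\in(n,2n)\\
\text{right, not late}&\varphi(q)+\lambda(\sigma)&n-d_q(v)\in(0,n]\\
\text{right, late}&\varphi(q')+\lambda(\sigma)&3n-d_q(v)\in(2n,3n)
\end{array}
\]
It suffices to lower the level, or to keep it and lower the offset.

\smallskip
\emph{Case 1: $uv$ is a left link.}
Here $v=\beta_q$, so $\sigma$ satisfies $\Psi$ and $\gamma_q$. Move $u$ one step towards $\alpha_q$. If the step leads towards the root, it preserves feasibility. Otherwise the new position lies on the root path of $\alpha_q$, which meets only junctions and the station of $A_q$. Then the new state is feasible by Observation~\ref{obs:feasible}(b). The new closing edge is a left link of $q$ or the right link $\alpha_q\beta_q$. The level is unchanged and the offset decreases.

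\smallskip
\emph{Case 2: $uv$ is a right link and $q$ is a test node.}
Here $u=\alpha_q$ and $a_q\in\gamma_q$, so $(q,\sigma)$ is a configuration. By soundness, some successor $q'$ gives a configuration $(q',\sigma)$ of smaller value. The route to $\beta_{q'}$ lies in $G_\sigma$. It contains $v$, because the other route, if there is one, is outside $G_\sigma$ once the two have separated.

Move $v$ one step along this route. No car of a true literal is dropped, and $\sigma$ satisfies $\gamma_q$ and $\gamma_{q'}$. So the new state is feasible by Observation~\ref{obs:feasible}(b). If the new position is not $\beta_{q'}$, then the level is unchanged and the offset decreases. Otherwise the closing edge becomes $\alpha_q\beta_{q'}$, a left link of $q'$, and the level decreases.

\smallskip
\emph{Case 3: $uv$ is a right link and $q$ is a flip node.}
Let $q'$ be its successor and $x$ the variable of $a_q$. Let $\sigma_\old$ and $\sigma_\new$ agree with $\sigma$ outside $x$ and satisfy $a_q$ and $\neg a_q$, respectively. Before the tip of the station of $x$ we have $\sigma=\sigma_\old$, and after it $\sigma=\sigma_\new$. At the tip, both assignments give feasible states for $T$. Move $v$ one step along the route. We first check feasibility.

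Suppose that $v$ is before the tip. Then $(q,\sigma_\old)$ is a configuration, so $\sigma_\new$ also satisfies $\Psi$ by soundness. No clause contains $x$ twice. Hence every clause has a true literal on a variable other than $x$. All literals of $\gamma_q$ are also true and on other variables. After the step, the only active trains that can have dropped cars are $A_q$, $B_q$, and the train of $a_q$. So the groups of the clauses and of $\gamma_q$ each have a car of a true literal that is not dropped. In the groups of all other guards, the car of the $A$- or $B$-train is not dropped.

Suppose that $v$ is at or after the tip, and use the state with $\sigma_\new$. By Observation~\ref{obs:feasible}(a), $\sigma_\new$ satisfies $\Psi$ and $\gamma_q$, and therefore also $\gamma_{q'}\subseteq\gamma_q\cup\{\neg a_q\}$. A step back along the track of $\neg a_q$ leads towards the root and preserves feasibility. After any later step, the state is feasible by Observation~\ref{obs:feasible}(b).

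It remains to compare weights. By the definition of late positions and the proviso in \eqref{eq:omega}, the level is $\varphi(q)+\lambda(\sigma_\old)$ at positions that are not late. It is $\varphi(q')+\lambda(\sigma_\new)$ at late positions and at $\beta_{q'}$. Just before the step to the first late position, $T$ has a feasible state with $\sigma_\old$. So $(q,\sigma_\old)$ is a configuration, and this step lowers the level by soundness. Every other step keeps the level and lowers the offset. This includes the last one, which leads from a late right link to the left link $\alpha_q\beta_{q'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tsp}]
The bounds on size and weights follow from the construction, and $T_0$ is the greedy tour by Lemma~\ref{lem:greedy}.

Call a vertex \emph{regular} in a tour $T$ if its two tour edges are its bar and an edge of $G$. The \emph{branch} of a variable $x$ is the part of $G$ that is separated from the right root by deleting the first edge of the stem of its station. Branches are disjoint. Each $M_\sigma$ restricts to a perfect matching of the branch, and the ring of $x$ is the only cycle in it. So the branch has even order and exactly two perfect matchings, one for each value of $x$.

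Suppose that all vertices of the branch are regular. Then $T\cap E(G)$ covers each of them exactly once. By parity, it does not use the single edge of $G$ that leaves the branch. Hence it induces one of the two perfect matchings, and we let $\sigma_T(x)$ be the corresponding value. If some vertex of the branch is not regular, then $\sigma_T(x)$ is undefined.

(a) Since $c_{\max}\le10Z$, inequality \eqref{eq:class} gives $\cl(T)\le n+1+10r$. The classes of the two tour edges at a vertex sum to $2$ if it is regular, and to at least $3$ otherwise. These sums add up to $2\cl(T)\le2n+20r+2$. So at most $20r+2$ vertices are not regular.

(b) Suppose that all literals of a clause are false under $\sigma_T$. For each car $z$ of its group, $T$ contains the even-numbered track edge $L_z^-L_{z'}^+$. It also contains the bar $L_z$, since $L_z^-$ is regular. These edges form a cycle that misses the roots, a contradiction.

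(c) If $\sigma_T(x)$ and $\sigma_{T'}(x)$ are defined and different, then the ring of $x$ lies in $T\triangle T'$. Its vertices are regular in both tours, so they meet no other edge of $T\triangle T'$. Thus the ring is a component.

(d) Let $T$ be standard with state $(\sigma,u,v)$. The vertex $v$ is not regular. If $\sigma_T(x)$ is defined, then $v$ is outside the branch of $x$, the root paths avoid that branch, and $\sigma_T(x)=\sigma(x)$. Both claims now follow, the second by Lemmas~\ref{lem:standard} and~\ref{lem:progress}.
\end{proof}

\section{The Lin--Kernighan heuristic has the all-exp property}\label{sec:proofs}

Fix $r\ge0$ and put $s=20r+3$. Given $m$, $f$, and $w_0$, apply Proposition~\ref{prop:tsp} to the program of Proposition~\ref{prop:counter}.

Let $T$ be a tour with $c(T)\le c(T_0)+r\,c_{\max}$. By Proposition~\ref{prop:tsp}(a), every bit has a copy on which $\sigma_T$ is defined. Select the highest-numbered such copy of each bit, and call the resulting assignment of the bits $\tau_T$. For each clause of $\Psi_0$, the formula $\Psi$ contains the same clause on the selected copies. So $\tau_T$ is proper by Proposition~\ref{prop:tsp}(b). We call its record the \emph{record of $T$}.

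\begin{lemma}\label{lem:final}
Let $T_0,\dots,T_L$ satisfy conditions \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main}, and suppose that $\comp(T_{i-1},T_i)+40r+4<\delta m$ for all $i$. Then $L\ge2^m-1$, and $T_L$ has the record $(2^m-1,f^{2^m-1}(w_0))$.
\end{lemma}
\begin{proof}
For all but at most $2(20r+2)$ bits, both $T_{i-1}$ and $T_i$ select the main copy. By Proposition~\ref{prop:tsp}(c), the assignments $\tau_{T_{i-1}}$ and $\tau_{T_i}$ therefore differ in fewer than $\delta m$ bits. Their records are close by Lemma~\ref{lem:close}. By Propositions~\ref{prop:tsp}(d) and~\ref{prop:counter}, the record of $T_0$ is $(0,w_0)$ and the record of $T_L$ is final. Now apply Observation~\ref{obs:records}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=0$. Then $m\le n\le C_rm$ for a constant $C_r$, and the weights have $O(n)$ bits. Put $\eps=\delta/(2C_r)$, so that $\eps n\le\delta m/2$. For all large $m$ we have $\eps n+40r+4<\delta m$. Lemma~\ref{lem:final} gives $L\ge2^m-1\ge2^{m/2}\ge2^{\eps n}$.
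\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lk} and~\ref{thm:kopt}]
Use the instances of Theorem~\ref{thm:main} for $r=1$, with $\eps n\ge2$. A run of the Lin--Kernighan heuristic from $T_0$ satisfies (i)--(iii) by (LK1) and (LK2). So does a run of $k$-opt with $2\le k\le\eps n$: each move is improving and has at most $k$ components, and the last tour is 2-optimal.
\end{proof}

\begin{corollary}\label{cor:relaxed}
On the same instances, every relaxed Lin--Kernighan heuristic needs $2^{\Omega(n)}$ iterations from the greedy tour. This remains true if it may also use, as iterations, arbitrary improving moves with at most $\eps n$ components.
\end{corollary}
\begin{proof}
Consider a chain that is applied to a tour $T$. By the gain criterion, a tour obtained by closing it up at step $i$ has weight at most
\[
c(T)-c(x_i)+c(t_{2i}t_1)\le c(T_0)+c_{\max}.
\]
Insert all these intermediate tours into the run. Within a chain, consecutive tours differ by a $(k_0+1)$-move. For large $n$, the refined run thus satisfies (i)--(iii) with $r=1$ and has at least $2^{\eps n}$ steps. Each iteration accounts for only polynomially many of them.
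\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Fix a deterministic machine that decides a PSPACE-complete language in polynomial space. For a given input, encode its configurations by strings of polynomial length $b$. Let $w_0$ be the initial configuration, and let $f$ be a circuit of polynomial size that performs one step and fixes halting configurations.

Take $r=0$ and $m=b+\lceil6/\delta\rceil$. Then $f^{2^m-1}(w_0)$ is the configuration in which the machine halts, and the TSP instance can be built in polynomial time. By (LK1) and (LK2), Lemma~\ref{lem:final} applies to every run of the heuristic from $T_0$. So the record of any tour that it returns contains this halting configuration. The record can be computed from the tour in polynomial time, and it shows whether the input is accepted.
\end{proof}

\end{document}
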